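\documentclass[10pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\begin{document}
\title{Poisson (co)homology of Jacobian Poisson algebras in any dimension:\\ the case of an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, as a module over the Casimirs, the Poisson (co)homology of the Jacobian structure defined by $n-2$ functions of $n$ variables which cut out a complete intersection with an isolated singularity. The functions may be weight homogeneous polynomials with arbitrary weights, or analytic germs. For polynomials without linear terms we give a necessary and sufficient condition for freeness, and we solve the case $n=4$ for all weights. In that dimension the Poincar\'e series are determined by the weights and degrees, except for isotrivial anticanonical pencils, which carry an additional Poisson vector field.
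\end{abstract}

\section*{Introduction}
Poisson cohomology goes back to Lichnerowicz \cite{lic}, and Poisson homology to Koszul \cite{kos} and Brylinski \cite{bry}. For unimodular structures the two theories are dual \cite{xu}. When the symplectic leaves form a fibration, they are governed by the cohomology of the leaves and the variation of the symplectic class \cite{xureg}. Much less is known near points where the rank drops.

A basic family of singular structures is given on $\A=K[x_1,\dots,x_n]$ by the Jacobian brackets
\begin{equation}\label{br}
\{f,g\}=\frac{df\wedge dg\wedge dP_1\wedge\dots\wedge dP_k}{\vol},\qquad k=n-2,\quad \vol=dx_1\wedge\dots\wedge dx_n .
\end{equation}
Suppose that $P_i$ is homogeneous of degree $d_i$ for weights $\varpi_1,\dots,\varpi_n$ with sum $|\varpi|$, and that $R=\A/(P_1,\dots,P_k)$ is a complete intersection with an isolated singularity. The bracket has degree $a=\sum d_i-|\varpi|$.

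For $n=3$ the (co)homology was computed by Pichereau \cite{pic}, after the cubic case had been treated by Van den Bergh \cite{van}. For $n=4$, Tagne Pelap \cite{pel} found the Poincar\'e series when $|\varpi|=2d_1=2d_2$, and bases over the Casimirs for Sklyanin's two quadrics. In any dimension the group $H_0$ is the Brieskorn module, which is free by a theorem of Greuel \cite{gre}; see Etingof and Schedler \cite{es} for the zeroth homology of the singular surface itself. Toussaint and Zeiser \cite{tz} have treated a four-dimensional example whose complex singularity is not isolated. We know of no computation of the higher groups for general weights in dimension four, or for $n\geq5$. For quadratic Casimirs this problem is raised by Khimshiashvili \cite{khi}.

Our aim is to remove the restrictions on the dimension and on the weights. For every $n$ and all weights, and also for analytic germs with no homogeneity, we show that $H_j(\A,\pi)$ is the direct sum of a cokernel and a kernel of explicit maps between finite modules over the Casimirs (Theorem \ref{main}). The kernels vanish for all $j<n$ exactly when $H^1(\A,\pi)=0$. In the graded case the Poincar\'e series are then explicit functions of the weights and degrees (Theorem \ref{series}). For weight homogeneous $P_i$ without linear terms we prove more.
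\begin{itemize}
\item The homology is free over the Casimirs if and only if $a=0$ or $R_a=0$, and we then give a basis (Theorem \ref{free}).
\item For $a>0$, the group $H^1$ vanishes if the $d_i$ are distinct, if $\gcd(d_i)$ does not divide $|\varpi|$, or if the $P_i$ are general forms for the ordinary grading (Theorems \ref{vanish} and \ref{generic}).
\item For $n=4$, the group $H^1$ is nonzero if and only if either $a=0$, or $d_1=d_2=|\varpi|$ and the pencil spanned by $P_1,P_2$ is isotrivial. The Poincar\'e series follow in every case (Theorem \ref{four}).
\end{itemize}
The results of \cite{pic,pel} suggest that the series always depend only on the weights and degrees. The last item shows that this is false, already for two quartics. One question remains open: for $n\geq5$ we do not classify the special systems $(P_i)$ with $H^1\neq0$. Theorems \ref{main}, \ref{series} and \ref{free} hold for them as well.

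As in \cite{van,pic,pel}, we compute the cycles first, using a division lemma. Section 1 fixes the complexes and the notation. Section 2 contains the homological tools. Section 3 computes the homology in any dimension, and Section 4 treats general Casimirs and dimension four.

\section{The Poisson complexes of a Jacobian structure}
\subsection{The graded case and the analytic case}
Let $n\geq3$ and $k=n-2$. We work in one of two settings.

In the \emph{graded case}, $K$ is a field of characteristic zero and $\A=K[x_1,\dots,x_n]$, with $x_i$ and $dx_i$ of positive integer degree $\varpi_i$. Each $P_i$ is homogeneous of degree $d_i>0$, and $C=K[P_1,\dots,P_k]$. We write $E=\sum\varpi_ix_i\partial_i$ for the Euler field.

In the \emph{analytic case}, $K=\mathbb C$, $\A=\mathbb C\{x_1,\dots,x_n\}$, $P_i(0)=0$ and $C=\mathbb C\{P_1,\dots,P_k\}$. Forms and multivectors are holomorphic, and $\vol$ is any germ of volume form.

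Let $\m$ be the ideal of $C$ generated by the $P_i$, and let $J\subset\A$ be the ideal of maximal minors of their Jacobian matrix. Put
$$I=\m\A,\qquad R=\A/I,\qquad B=\A/(I+J).$$
We assume throughout that \emph{$P_1,\dots,P_k$ is a regular sequence and $\dim_KB<\infty$}. Then $\A$ is flat over $C$, and $R$ is a normal domain defining a surface $X$. The complement $X^*$ of the origin in $X$ is smooth. The ring $\A/J$ is finite over $C$, and it is a torsion $C$-module by Sard's theorem. Hence $J$ has height at least $3$.

\begin{definition}
The system $(P_i)$ is \emph{minimal} if $dP_i(0)=0$ for all $i$.
\end{definition}

\subsection{Homology, cohomology and duality}
Let $\pi$ be the bivector defined by (\ref{br}), and let $\Theta=dP_1\wedge\dots\wedge dP_k$. Denote by $\iota:\Omega^j\to\Omega^{j-2}$ the contraction with $\pi$, normalized by $\iota(df\wedge dg)=\{f,g\}$. It commutes with contraction by vector fields, and
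$$\iota(\alpha\wedge dP_i)=\iota\alpha\wedge dP_i,\qquad \iota\Omega^2=J,\qquad \iota\vol=\Theta .$$
The Poisson homology $H_j=H_j(\A,\pi)$ is the homology of the $C$-linear operator $\partial=\iota d-d\iota$ on $\Omega^\bullet$. The Poisson cohomology $H^j$ is that of $[\pi,\cdot]$ on multivectors. Since $d\Theta=0$, the structure is unimodular, and contraction with $\vol$ identifies the two complexes up to sign \cite{xu}. Thus
$$H^j\simeq H_{n-j}.$$
In particular, $H^1\simeq H_{n-1}$ is the module of Poisson vector fields modulo the Hamiltonian fields $X_f=\{f,\cdot\}$.

\subsection{Notation}
For $L\subset\{1,\dots,k\}$, let $dP_L$ be the ordered product of the $dP_i$ with $i\in L$. Let $\Lambda^j$ be the $K$-span of the $dP_L$ with $|L|=j$. We use the following subspaces of $\Omega^j$:
$$\Omega_C^j=C\Lambda^j,\qquad V_j=\A\Lambda^j,\qquad S_j=V_j+dV_{j-1},\qquad F_j=\Omega^1\wedge\Lambda^{j-1}\quad(j\geq1).$$
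Spaces with a negative index are zero. For a $C$-module $M$ we write $\overline M=M/\m M$ and $\Tor(M)=\Tor_1^C(M,K)$.

\section{Homological tools}
\subsection{Division by the Casimirs and the relative de Rham complex}
The first lemma is a variant of the division lemma of de Rham and Saito \cite{sai}.

\begin{lem}\label{div}
The $\A$-module $V_j$ is free on the $dP_L$. For $j\geq1$:
\begin{enumerate}
\item[(a)] the wedge product induces an isomorphism $(\Omega^1/V_1)\otimes_K\Lambda^{j-1}\simeq F_j/V_j$, and $F_j$ has projective dimension at most $1$ over $\A$;
\item[(b)] the map $\iota:\Omega^j\to\Omega^{j-2}$ has kernel $F_j$ and takes its values in $V_{j-2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Locally on $U=\operatorname{Spec}\A\setminus V(J)$, the $dP_i$ are part of a basis of $\Omega^1$, and $\pi$ is a unit times the product of the two remaining dual basis vectors. So the statements hold on $U$. In particular $V_j$ is free, and $\Omega^1/V_1$ has projective dimension at most $1$.

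Since $J$ has height at least $3$, a module of projective dimension at most $1$ has $J$-depth at least $2$. It therefore equals its module of sections over $U$. The map in (a) is onto and is injective on $U$, so it is bijective. The bound for $F_j$ follows. Thus $F_j$ and $V_{j-2}$ equal their modules of sections over $U$, which gives (b).
\end{proof}

\begin{prop}[Greuel]\label{greuel}
\begin{enumerate}
\item[(a)] For $f\in\A$, we have $df\in V_1$ if and only if $f\in C$.
\item[(b)] For $\alpha\in\Omega^1$, we have $\iota d\alpha=0$ if and only if $\alpha\in d\A+V_1$.
\item[(c)] The module $H_0=\A/\iota d\Omega^1$ is free over $C$, of finite rank $\mu$. In the graded case $\overline{H_0}=B$.
\end{enumerate}
\end{prop}
\begin{proof}
In the analytic case these are results of \cite{gre}; see also \cite[Chapter 8]{loo}. Namely, the relative de Rham complex has cohomology $C$ in degree $0$ and none in degree $1$, and $\Omega^n/(\Theta\wedge d\Omega^1)$ is free of rank the Milnor number.

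In the graded case we give a direct proof. The ``if'' parts are clear, and we prove the converses by induction on the degree $e>0$.

(a) If $df=\sum f_idP_i$, then $\sum df_i\wedge dP_i=0$, so $df_i\in V_1$ by Lemma \ref{div}. Hence $f_i\in C$, and $ef=\sum d_if_iP_i\in C$.

(b) By Lemma \ref{div}, $d\alpha=\sum\alpha_i\wedge dP_i$. Applying $\iota d$ gives $\iota d\alpha_i=0$, so $\alpha_i\in df_i+V_1$. Modulo $V_1$,
$$e\alpha=di_E\alpha+i_Ed\alpha\equiv d\Big(i_E\alpha-\sum d_iP_if_i\Big).$$

(c) By (b), the $C$-linear sequence $\A\xrightarrow{d}\Omega^1/V_1\xrightarrow{\iota d}\A\to H_0\to0$ is exact. The map $\overline{V_1}\to\overline{\Omega^1}$ is injective, because $R$ is a domain and $X^*$ is smooth. So the graded module $\Omega^1/V_1$ is free over $C$. Its reduction $\Omega^1_R$ has projective dimension at most $1$ over $R$, hence positive depth.

It follows that $\Tor(H_0)$ is the homology of $R\to\Omega^1_R\to R$. A cycle $\alpha$ of degree $e>0$ is closed on $X^*$. Thus $e\alpha-di_E\alpha$ vanishes on $X^*$, and hence in $\Omega^1_R$. So $H_0$ is free. Finally $\iota d\Omega^1\subset J$, and for $\beta\in\Omega^2$ of degree $e$ we have $e\,\iota\beta=\iota di_E\beta+i_E\iota d\beta\in\iota d\Omega^1+I$. Therefore $\overline{H_0}=B$.
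\end{proof}

\begin{lem}\label{Q}
The module $Q_j=V_j/\iota\Omega^{j+2}$ is a finite torsion $C$-module of projective dimension at most $1$.
\end{lem}
\begin{proof}
It is killed by $J$, since $\iota(\Omega^2\wedge dP_L)=J\,dP_L$. The exact sequence
$$0\to F_{j+2}\to\Omega^{j+2}\to V_j\to Q_j\to0$$
shows that its projective dimension over $\A$ is at most $3$. So its depth is at least $n-3=k-1$. The depth is the same over $C$, and the Auslander--Buchsbaum formula concludes.
\end{proof}

\subsection{The Koszul complex and the derivations of the surface}
This subsection concerns the graded case. The Koszul complex $(\Omega^\bullet/I\Omega^\bullet,i_E)$ computes $\Tor^{\A}(K,R)$. Since $i_EdP_i=d_iP_i$, its homology is the exterior algebra on the classes of the $dP_i$ \cite{tat}. In other words,
\begin{equation}\label{tate}
\ker i_E=\im i_E\oplus\Lambda^j\qquad\text{in }\Omega^j/I\Omega^j .
\end{equation}
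Let $\omega$ be the symplectic form on $X^*$ inverse to $\pi$. It has degree $-a$. As $R$ is normal, $\omega$ identifies $\Der R$ with the module of $1$-forms on $X^*$. The next lemma is a version of the known description of $\Der R$ by Euler and Hamiltonian fields; compare \cite{wah}.

\begin{lem}\label{der}
Every $1$-form on $X^*$ can be written $df+u\,i_E\omega$ with $f,u\in R$. Equivalently, every derivation of $R$ has the form $X_f+uE$. Such a derivation is Poisson if and only if $u\in R_a$.
\end{lem}
\begin{proof}
Let $\alpha$ be a $1$-form of degree $e$, and put $h=i_E\alpha\in R_e$. If $e\neq0$, we subtract $dh/e$ from $\alpha$ and obtain $h=0$.

If $e=0$, then $h\in K$. Let $\xi$ be a vector field lifting the derivation attached to $\alpha$. Then $E\wedge\xi\equiv\pm h\pi$ modulo $I$, that is, $i_Ei_\xi\vol\equiv\pm h\Theta$. By (\ref{tate}), $h=0$.

Since $E$ has no zero on $X^*$, we get $\alpha=u\,i_E\omega$ in both cases, and $u\in R$ by normality. Poisson derivations correspond to closed forms, and $d(u\,i_E\omega)=(\deg u-a)u\omega$ for homogeneous $u$.
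\end{proof}

Let $T^1$ be the cokernel of the Jacobian map $R^n\to R^k$. Its standard generators $\mathbf e_i$ are given the degrees $-d_i$, which makes it a graded module.

\begin{lem}\label{ann}
No nonzero element of $R_a$ annihilates $T^1$.
\end{lem}
\begin{proof}
Suppose that $u\in R_a$ annihilates $T^1$. There are vector fields $\psi_i$ of degree $a-d_i$, with coefficients in $R$, such that $\psi_i(P_j)=u\delta_{ij}$. Then
$$\zeta_l=u\partial_l-\sum_i(\partial_lP_i)\psi_i$$
is a derivation of $R$ of degree $a-\varpi_l$. Nonzero Hamiltonian derivations have degree greater than $a$, so $\zeta_l\in RE$ by Lemma \ref{der}. For every $\xi=\sum\xi_l\partial_l\in\Der R$ we obtain $u\xi=\sum\xi_l\zeta_l\in RE$. As $\Der R$ has rank two, $u=0$.
\end{proof}

\section{Poisson homology in any dimension}
\subsection{The kernels of the boundary operator}
Put $T_j=V_j\oplus V_{j-1}$, with the $C$-module structure
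$$c\cdot(\beta,\gamma)=(c\beta-dc\wedge\gamma,\ c\gamma).$$
It is an extension of $V_{j-1}$ by $V_j$, so it is flat over $C$. By the Leibniz rule the following maps are $C$-linear:
$$\begin{array}{ll}
\sigma:T_j\to\Omega^j,&\sigma(\beta,\gamma)=\beta+d\gamma,\\[2pt]
D:\Omega^{j+1}\to T_j,&D\alpha=(\iota d\alpha,-\iota\alpha),\\[2pt]
\kappa:\Omega_C^{j-1}\to T_j,\quad&\kappa\theta=(-d\theta,\theta).
\end{array}$$
We have $\sigma D=\partial$ and $\im\sigma=S_j$. Let $M_j=T_j/D\Omega^{j+1}$, and let $\kappa_j:\Omega_C^{j-1}\to M_j$ be induced by $\kappa$. Define
$$N_j=\coker\kappa_j,\qquad Z_{j+1}=\ker\kappa_j .$$

\begin{prop}\label{ker}
We have $\ker\sigma=\im\kappa$, and the kernel of $D$ on $\Omega^j$ is $S_j$. Moreover $\im\partial_{j+1}\subset S_j\subset\ker\partial_j$, and the maps $\sigma$ and $\iota$ induce isomorphisms
$$N_j\simeq S_j/\im\partial_{j+1},\qquad \ker\partial_j/S_j\simeq Z_j .$$
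\end{prop}
\begin{proof}
Suppose that $\beta+d\gamma=0$, with $\gamma=\sum f_LdP_L$. Then $\sum df_L\wedge dP_L\in V_j$. By Lemma \ref{div}(a) and Proposition \ref{greuel}(a), every $f_L$ lies in $C$. This gives $\ker\sigma=\im\kappa$.

If $\iota\alpha=0$ and $j\geq1$, then $\alpha=\sum\alpha_L\wedge dP_L$ with $\alpha_L\in\Omega^1$, and
\begin{equation}\label{DF}
D\alpha=\Big(\sum(\iota d\alpha_L)\,dP_L,\ 0\Big).
\end{equation}
Proposition \ref{greuel}(b) now gives $\ker D=S_j$. The inclusions and the first isomorphism follow from $\partial=\sigma D$. Finally, $\partial\alpha=0$ if and only if $D\alpha=\kappa\theta$ for some $\theta\in\Omega_C^{j-2}$, and then $\theta=-\iota\alpha$. This gives the second isomorphism.
\end{proof}

\subsection{Exact sequences and Poincar\'e series}
By (\ref{DF}), the projection $T_j\to V_{j-1}$ induces an exact sequence
\begin{equation}\label{M}
0\longrightarrow H_0\otimes_K\Lambda^j\longrightarrow M_j\longrightarrow Q_{j-1}\longrightarrow0 .
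\end{equation}
By Proposition \ref{greuel} and Lemma \ref{Q}, the $C$-module $M_j$ is finite, of rank $\mu\binom kj$ and of projective dimension at most $1$.

Fix a basis $b_1,\dots,b_\mu$ of $H_0$. Over the fraction field of $C$, the first arrow of (\ref{M}) is invertible. So we can write $\kappa_1(1)=\sum b_l\otimes\tau_l$, where the $\tau_l$ are combinations of the $dP_i$ with coefficients in that field.

\begin{theo}\label{main}
In the graded case and in the analytic case, there are isomorphisms of finite $C$-modules
$$H_j\simeq H^{n-j}\simeq N_j\oplus Z_j,$$
and
$$Z_j=\{\theta\in\Omega_C^{j-2}\cap\iota\Omega^j:\ \tau_1\wedge\theta=\dots=\tau_\mu\wedge\theta=0\}.$$
The algebra of Casimirs is $C$, and $\xi\mapsto i_\xi\Theta$ identifies $H^1$ with $Z_{n-1}$. If $s$ is the rank of $H^1$, then $Z_j$ is torsion free of rank $\binom s{n-j}$, and
$$\operatorname{rank}H_j=\mu\binom kj-\binom k{j-1}+\binom{s+1}{n-j}.$$
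In particular, $H^1=0$ if and only if $Z_j=0$ for all $j<n$.
\end{theo}
\begin{proof}
Proposition \ref{ker} gives an exact sequence $0\to N_j\to H_j\to Z_j\to0$. The module $\Omega^j/S_j$ is the kernel of $T_{j-1}\to M_{j-1}$. It is flat, since $T_{j-1}$ is flat and $M_{j-1}$ has projective dimension at most $1$. A map from a finitely presented module to a flat module factors through a finite free module \cite{laz}. Hence the inclusion $Z_j\to\Omega^j/S_j$ lifts to $\Omega^j$. The lift takes its values in $\ker\partial_j$, so it splits the sequence.

We have $M_n=M_{n-1}=0$, because $\iota\Omega^n=V_k$. Thus $H_n=C\,\vol$ and $H_{n-1}\simeq Z_{n-1}$. The latter map sends $i_\xi\vol$ to $i_\xi\Theta$.

As $H_0$ is torsion free, (\ref{M}) shows that $\kappa_{j-1}(\theta)$ vanishes if and only if it vanishes both in $Q_{j-2}$ and over the fraction field. The first condition says that $\theta\in\iota\Omega^j$. Right multiplication by $dP_L$ commutes with $D$ and $\kappa$, so the second condition says that $\sum b_l\otimes(\tau_l\wedge\theta)=0$. This proves the formula for $Z_j$.

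If the $\tau_l$ span a space of dimension $r$, then $Z_j$ has rank $\binom{k-r}{j-2-r}=\binom{k-r}{n-j}$. Taking $j=n-1$ gives $s=k-r$. The rank of $N_j$ is $\mu\binom kj-\binom k{j-1}+\binom s{n-j-1}$, and the rank of $H_j$ follows.
\end{proof}

In the graded case, let $P(M)$ denote the Poincar\'e series of $M$ in the variable $t$. We grade $Z_j$ as a subspace of $\Omega^{j-2}$. Let $e_j$ and $\varepsilon_j$ be the $j$-th elementary symmetric functions of the $t^{d_i}$ and of the $t^{\varpi_i}$ respectively. Put
$$p_\A=\prod_{i=1}^n\frac1{1-t^{\varpi_i}},\qquad p_C=\prod_{i=1}^k\frac1{1-t^{d_i}},$$
$$U_j=p_\A\big(e_{j-1}+(1+t^a)e_j+t^ae_{j+1}-t^a\varepsilon_{j+1}\big)-p_C\big(e_{j-1}+t^ae_j\big).$$

\begin{theo}\label{series}
In the graded case,
$$P(H_j)=U_j+t^{-a}P(Z_j)+P(Z_{j+1}).$$
We always have $P(H_n)=t^{|\varpi|}p_C$. If $H^1=0$, then $P(H_j)=U_j$ for $0\leq j\leq n-2$.
\end{theo}
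\begin{proof}
By Proposition \ref{ker},
$$P(S_j)=p_\A(e_j+e_{j-1})-p_Ce_{j-1},\qquad P(\ker\partial_j)=P(S_j)+t^{-a}P(Z_j).$$
Since $\partial$ has degree $a$, we have $P(H_j)=P(\ker\partial_j)-t^a\big(p_\A\varepsilon_{j+1}-P(\ker\partial_{j+1})\big)$. The remaining assertions follow from Theorem \ref{main}.
\end{proof}

The following consequence should be compared with \cite{picdef} for $n=3$, and with Malgrange's singular Frobenius theorem \cite{mal}.

\begin{cor}\label{defo}
If $s\leq1$, every formal Poisson deformation of $\pi$ is $\lambda$ times the Jacobian structure of $P_1',\dots,P_k'$, for some $\lambda\in1+\epsilon\A[[\epsilon]]$ and $P_i'\in P_i+\epsilon\A[[\epsilon]]$.
\end{cor}
\begin{proof}
Suppose that the deformation agrees with such a structure modulo $\epsilon^m$. Both are Poisson, so their difference at order $m$ is a $2$-cocycle. As $Z_k=0$, the corresponding form lies in $S_k$. It can thus be written $f_0\Theta+\sum_i dP_1\wedge\dots\wedge df_i\wedge\dots\wedge dP_k$. Add $\epsilon^mf_0$ to $\lambda$ and $\epsilon^mf_i$ to $P_i'$, and continue.
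\end{proof}

\subsection{Poisson vector fields}
In this subsection the system is graded and minimal, and $a>0$. We identify the associated graded ring $\operatorname{gr}_I\A$ with $R[y]=R[y_1,\dots,y_k]$.

\begin{lem}\label{lead}
Every nonzero homogeneous class in $H^1$ has a homogeneous representative
$$\xi=\sum_{|\nu|=m}P^\nu u_\nu E+\sum_{|\nu|=m+1}P^\nu\psi_\nu ,$$
where $u_\nu\in\A_a$, the $\psi_\nu$ are vector fields, and $v(y)=\sum u_\nu y^\nu$ is nonzero in $R[y]$. With $\psi(y)=\sum y^\nu\psi_\nu$, we have
\begin{equation}\label{G}
g_i(y):=d_iy_iv(y)+\psi(y)(P_i)\in I[y]\qquad(1\leq i\leq k).
\end{equation}
In particular,
\begin{equation}\label{obs}
\sum_id_iy_iv(y)\,\mathbf e_i=0\qquad\text{in }T^1[y].
\end{equation}
\end{lem}
\begin{proof}
Choose a homogeneous representative with coefficients in $I^m$, with $m$ as large as possible. A largest $m$ exists because the degree is fixed. Write $\xi=\sum_{|\nu|=m}P^\nu\xi_\nu$.

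A Poisson field preserves the Casimirs, so $\xi(P_i)\in C$. Reading this in $I^m/I^{m+1}$ gives $\xi_\nu(P_i)\in K+I$. By minimality $\xi_\nu(P_i)$ vanishes at the origin, so $\xi_\nu$ induces a derivation of $R$. This derivation is Poisson, since $\sum P^\nu[\pi,\xi_\nu]=0$. By Lemma \ref{der}, $\xi_\nu\equiv X_{f_\nu}+u_\nu E$ modulo $I$, with $u_\nu\in\A_a$. Subtracting the Hamiltonian field of $\sum P^\nu f_\nu$ gives the required form, and $v\neq0$ in $R[y]$ because $m$ is maximal.

The Casimir $\xi(P_i)$ now lies in $I^{m+1}$, and its class in $I^{m+1}/I^{m+2}$ is $g_i(y)$. So the coefficients of $g_i$ lie in $K+I$. They vanish at the origin, which proves (\ref{G}).
\end{proof}

\begin{theo}\label{vanish}
Let the system be graded and minimal, with $a>0$. Then $H^1$ has no nonzero element of degree $a$. Moreover, $H^1=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] the degrees $d_1,\dots,d_k$ are pairwise distinct;
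\item[(ii)] $\gcd(d_1,\dots,d_k)$ does not divide $|\varpi|$.
\end{enumerate}
\end{theo}
\begin{proof}
Take $\xi$ as in Lemma \ref{lead}. Its degree is $a+\sum\nu_id_i$ for some $\nu$ with $|\nu|=m$. If this degree is $a$, then $m=0$ and $v\in R_a$. By (\ref{obs}), $v$ kills every $\mathbf e_i$, contrary to Lemma \ref{ann}.

(i) The $i$-th term of (\ref{obs}) has its coefficients in degree $a-d_i$ of $T^1$, so each term vanishes separately. Every coefficient of $v$ then kills $T^1$, which again contradicts Lemma \ref{ann}.

(ii) By Theorem \ref{main}, some $\xi(P_i)$ is a nonzero element of $C$. So the gcd divides $\deg\xi$. It then divides $a$, and hence $|\varpi|$.
\end{proof}

For instance, (ii) applies to any isolated complete intersection of $n-2$ quadrics when $n\geq5$ is odd.

\subsection{Generators and freeness}
By Lemma \ref{div}, for $j\geq1$,
\begin{equation}\label{torQ}
\Tor(Q_{j-1})=\{\alpha\in\Omega^{j+1}:\iota\alpha\in IV_{j-1}\}\big/(F_{j+1}+I\Omega^{j+1}).
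\end{equation}
Since $H_0$ is free, (\ref{M}) gives an exact sequence
\begin{equation}\label{long}
0\to\Tor(M_j)\to\Tor(Q_{j-1})\to\overline{H_0}\otimes\Lambda^j\to\overline{M_j}\to\overline{Q_{j-1}}\to0 .
\end{equation}
The connecting map sends $\alpha$ to the class of $D\alpha$ modulo $\m T_j+DF_{j+1}$.

Along $X^*$, a form $\alpha$ as in (\ref{torQ}) is a section of $F_{j+1}$. By Lemma \ref{div}(a) it determines $1$-forms $\alpha_L$ on $X^*$ such that $\alpha=\sum_{|L|=j}\alpha_L\wedge dP_L$ modulo $V_{j+1}$. We call them the \emph{components} of $\alpha$.

In the graded case, let $W_j$ be the image of $\iota\Omega^{j+2}$ in the finite-dimensional space $B\otimes\Lambda^j$. Define an endomorphism $\vartheta$ of this space by
$$\vartheta(u\,dP_L)=(\deg u-a)\,u\,dP_L .$$
The ideal $J$ lies in degrees greater than $a$, so $\ker\vartheta=R_a\otimes\Lambda^j$.

\begin{prop}\label{tor}
In the graded case there is an exact sequence
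$$0\to(B\otimes\Lambda^j)/\vartheta W_j\to\overline{M_j}\to(B\otimes\Lambda^{j-1})/W_{j-1}\to0,$$
and $\Tor(M_j)$ is a quotient of $W_j\cap(R_a\otimes\Lambda^j)$. Moreover $\Tor(M_k)\simeq R_a\Theta$.
\end{prop}
\begin{proof}
For $j=0$ this is Proposition \ref{greuel}(c). Let $j\geq1$. We construct a surjection $W_j\to\Tor(Q_{j-1})$ whose composite with the connecting map is $\vartheta$. The first two assertions then follow from (\ref{long}).

For $\beta\in\Omega^{j+2}$ we have $\iota i_E\beta=i_E\iota\beta\in IV_{j-1}$. Conversely, we claim that
\begin{equation}\label{claim}
\iota\alpha\in IV_{j-1}\quad\Longrightarrow\quad\alpha\in i_E\Omega^{j+2}+F_{j+1}+I\Omega^{j+1}.
\end{equation}
By Lemma \ref{der}, after subtracting a form $\sum df_L\wedge dP_L$, we may suppose that the components of $\alpha$ are multiples of $i_E\omega$. Then $i_E\alpha$ vanishes along $X^*$, hence modulo $I$. Now (\ref{tate}) gives (\ref{claim}).

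So $\beta\mapsto i_E\beta$ maps $\Omega^{j+2}$ onto $\Tor(Q_{j-1})$. To see that this map factors through $W_j$, suppose that $\iota\beta\in(I+J)V_j$. Subtracting an element of $\Omega^2\wedge\Lambda^j$ from $\beta$ does not change the class of $i_E\beta$, so we may assume that $\iota\beta\in IV_j$. Applying (\ref{claim}) to $\beta$ gives $i_E\beta\in V_{j+1}+I\Omega^{j+1}$, as required.

We now compute the connecting map. Let $\beta$ have degree $e$, and write $\gamma=\iota\beta=\sum u_LdP_L$. Cartan's formula gives
$$D(i_E\beta)=(e\gamma-i_E\iota d\beta,\ -i_E\gamma),$$
and $i_E\iota d\beta\in IV_j$. Modulo $\m T_j$ we have $(0,P_i\gamma')\equiv(dP_i\wedge\gamma',0)$. Hence $(0,i_E\gamma)\equiv(\sum d_Lu_LdP_L,0)$, where $d_L=\sum_{i\in L}d_i$. Since $e-d_L=\deg u_L-a$, the class of $D(i_E\beta)$ is $\vartheta\gamma$.

Finally, $W_k=B\Theta$. For $u\in\A_a\setminus I$, the form $u\,i_E\vol$ has degree $\sum d_i$ and does not belong to $I\Omega^{n-1}$. The module $F_{n-1}=\Omega^1\wedge\Theta$ lies in higher degrees. So the class of this form in (\ref{torQ}) is nonzero, and the last assertion follows.
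\end{proof}

Suppose now that the system, graded or analytic, is minimal. If $\iota\alpha=\sum u_LdP_L$, then $u_L\vol=\pm\alpha\wedge dP_{L'}$, where $L'$ is the complement of $L$. Therefore
\begin{equation}\label{zero}
u_L(0)=0\qquad\text{if }|L|<k .
\end{equation}
It follows that $\kappa_j$ is injective modulo $\m$ for $j\leq k$. So $M_j$ has a minimal free resolution
$$0\to G_j\to\Omega_C^{j-1}\oplus G_j'\to M_j\to0$$
in which the last map extends $\kappa_j$. We obtain an exact sequence
\begin{equation}\label{res}
0\to Z_{j+1}\to G_j\xrightarrow{\rho_j}G_j'\to N_j\to0\qquad(j\leq k),
\end{equation}
where $\overline{G_j}=\Tor(M_j)$ and $\rho_j$ has its entries in $\m$. In particular, $N_j$ is free if and only if $\rho_j=0$.

Let $B_+$ be the part of $B$ of positive degree.

\begin{theo}\label{free}
Let the system be graded and minimal. For $j\leq k$, choose homogeneous forms $\beta_p\in V_j$ and $\gamma_q\in V_{j-1}$ lifting bases of
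$$(B\otimes\Lambda^j)/\vartheta W_j\qquad\text{and}\qquad(B_+\otimes\Lambda^{j-1})/W_{j-1}.$$
Then the cycles $\beta_p$ and $d\gamma_q$ form a minimal system of generators of $N_j$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] all the $H_j$ are free over $C$;
\item[(ii)] $H^2$ is free over $C$;
\item[(iii)] $a=0$ or $R_a=0$.
\end{enumerate}
When they hold, the cycles above form a basis of $H_j$ for $j\leq k$. Moreover, $H^1=CE$ if $a=0$, and $H^1=0$ if $R_a=0$.
\end{theo}
\begin{proof}
The statement on generators follows from Proposition \ref{tor}, (\ref{zero}) and Nakayama's lemma.

If $R_a=0$, then every $G_j$ vanishes by Proposition \ref{tor}. By (\ref{res}), $N_j$ is free and $Z_{j+1}=0$ for all $j\leq k$.

If $a=0$, then $R_a=K$. By (\ref{zero}) and Proposition \ref{tor}, $G_j=0$ for $j<k$, while $G_k$ has one generator, of degree $\sum d_i$. The field $E$ is Poisson, so $Z_{n-1}$ contains the nonzero element $i_E\Theta$ of that degree. Hence $\rho_k=0$ and $H^1=CE$.

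This proves that (iii) implies (i), together with the final assertions. Clearly (i) implies (ii). Suppose that (ii) holds and (iii) fails, so that $a>0$ and $R_a\neq0$. The summand $N_k$ of $H_k\simeq H^2$ is free, so $\rho_k=0$. Then $Z_{n-1}\simeq G_k$ is nonzero in degree $a+\sum d_i$. Thus $H^1$ is nonzero in degree $a$, contrary to Theorem \ref{vanish}.
\end{proof}

The number $\dim R_a$ is the genus of the curve $\operatorname{Proj}R$. Over $\mathbb C$ it vanishes exactly when the link of $X$ is a rational homology sphere. In this form the condition remains sufficient without homogeneity.

\begin{theo}
Let the system be analytic and minimal, and suppose that the link of $X$ is a rational homology sphere. Then $H_{n-1}=0$, and $H_j$ is free of rank $\mu\binom kj-\binom k{j-1}$ for $j\leq k$.
\end{theo}
\begin{proof}
By (\ref{res}), it suffices to show that $\Tor(M_j)=0$ for $j\geq1$. An element of this group is represented by a form $\alpha\in\Omega^{j+1}$ with $D\alpha\in\m T_j$. We work on a small representative of $X$, so that $H^1(X^*,\mathbb C)=0$.

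Near a point of $X^*$, write $\alpha=\sum\tilde\alpha_L\wedge dP_L$ modulo $I$. By (\ref{DF}),
$$\Big(\sum(\iota d\tilde\alpha_L)dP_L,\ 0\Big)=\sum_iP_i\cdot(\beta_i,\gamma_i)$$
for some local sections $(\beta_i,\gamma_i)$ of $T_j$. The second coordinate gives $\sum P_i\gamma_i=0$, so $\gamma_i\in IV_{j-1}$. The first coordinate then gives $\iota d\tilde\alpha_L\in I$.

Thus the components $\alpha_L$ are closed. Hence $\alpha_L=df_L$, and the $f_L$ extend to $X$ by normality. Along $X^*$, the form $\alpha-\sum df_L\wedge dP_L$ is a section of $V_{j+1}$, and its coefficients also extend to $X$. So $\alpha\in F_{j+1}+I\Omega^{j+1}$, and its class vanishes by (\ref{long}).
\end{proof}

\section{General Casimirs and dimension four}
From now on we are in the graded case.

\subsection{General Casimirs}
\begin{theo}\label{generic}
Suppose that all the weights equal $1$, that $d_i\geq2$ for all $i$, and that $\sum d_i>n$. Then $H^1=0$ for all $(P_1,\dots,P_k)$ in a nonempty Zariski open set.
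\end{theo}
\begin{proof}
\emph{Openness.} In (\ref{res}), the module $G_k$ has $g=\dim R_a$ generators of degree $b=a+\sum d_i$, and $G_k'$ is generated in nonnegative degrees. By Cramer's rule, if $\ker\rho_k\neq0$, then it has a nonzero element of degree at most $gb$. This bound depends only on $n$ and the $d_i$. The dimension of each graded piece of $H^1$ is upper semicontinuous in $(P_i)$. So $H^1=0$ is an open condition, defined over $\mathbb Q$, on the space of isolated complete intersections. It remains to find one example over $\mathbb C$. By Theorem \ref{vanish}(i) we may assume that $k\geq2$.

\emph{A nodal surface.} Let $p_1,\dots,p_{k-1}$ be the first coordinate vectors. For $j<k$, let $P_j$ be a general form of degree $d_j$ which vanishes at all these points and is singular at $p_j$. We claim that $\Sigma=\{P_1=\dots=P_{k-1}=0\}\subset\mathbb P^{n-1}$ is a surface whose only singularities are ordinary double points at the $p_j$.

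The base loci of these linear systems consist of the points $p_j$ and of some of the lines $p_jp_l$. By Bertini's theorem, $\Sigma$ is a smooth surface elsewhere.

Let $x$ be a point of the line $p_jp_l$ other than $p_j$ and $p_l$. Consider the $(k-1)\times k$ matrix $(\partial_mP_i(x))$, where $i<k$ and $m\neq j,l$. The form $P_i$ may contain all the monomials $x_r^{d_i-1}x_m$ with $r\in\{j,l\}\setminus\{i\}$ and $m\notin\{i,j,l\}$. So the rows vary independently in subspaces of dimension at least $k-1$, and the rows $j$ and $l$ are arbitrary. Place these two rows last. For each row, the condition of lying in the span of the preceding ones then has codimension at least $2$. As $x$ moves on a curve, a general choice gives rank $k-1$ at every such $x$.

In the affine chart at $p_j$, which has dimension $k+1$, the quadratic part of $P_j$ can be taken nondegenerate, for instance $\sum x_lx_m$ over $l<m$ different from $j$. Each of the $k-2$ covectors $dP_i(p_j)$, with $i<k$ and $i\neq j$, varies in a subspace of codimension at most $1$. In a nondegenerate quadratic space of dimension at least $3$, no hyperplane is totally isotropic. So we can restrict successively to the kernels of these covectors while keeping the form nondegenerate. This gives an ordinary double point and proves the claim.

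Choose $P_k$ general with $P_k(p_j)=1$ for all $j$. It cuts out on $\Sigma$ a smooth curve which avoids the nodes, so $(P_i)$ is an isolated complete intersection. Let $y^0=(0,\dots,0,1)$. The fibre $Y=P^{-1}(y^0)$ is \'etale over $\Sigma$ and has only nodes as singularities.

\emph{Periods.} Write $\omega$ for the symplectic form on the smooth part of any fibre. The projective closure of $Y$ is smooth at infinity, and $\omega$ extends to the section $x_0^{a-1}$ of its dualizing sheaf $\mathcal O(a-1)$. So $\omega$ is holomorphic on a resolution. A nonzero holomorphic form on a smooth projective variety has a nonzero cohomology class on every dense Zariski open subset \cite[3.2.13]{del}. Hence $\omega$ has a nonzero integral over some compact cycle in the smooth part of $Y$. Transporting this cycle to the nearby fibres gives a holomorphic period $f(y)$ with $f(y^0)\neq0$. By homogeneity $\sum d_iy_i\,\partial f/\partial y_i=-af$, so $\partial f/\partial y_k\neq0$ at $y^0$.

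Near $p_j$, the Morse lemma with parameters gives coordinates $z_1,z_2,z_3$, $(P_i)_{i\neq j}$ in which
$$P_j=z_1^2+z_2^2+z_3^2+c_j\big((P_i)_{i\neq j}\big).$$
Here $dc_j=0$ at $y^0$, because $dP_j(p_j)=0$. The period of $\omega$ over the vanishing sphere is $(y_j-c_j)^{1/2}$ times a holomorphic unit. Its square $f_j$ is holomorphic, and $df_j(y^0)$ is a nonzero multiple of $dy_j$. Thus $f_1,\dots,f_{k-1},f$ are local coordinates at $y^0$.

The local flow of a Poisson field $\xi$ maps fibres to fibres and preserves $\omega$. So the projection of $\xi$ to the base kills all periods, and therefore vanishes. By Theorem \ref{main}, $\xi$ is Hamiltonian.
\end{proof}

\subsection{Dimension four}
Let $n=4$ and $B\neq0$. By Lemma \ref{Q}, the $C$-module $\A/J=Q_0$ is Cohen--Macaulay of dimension one. So its annihilator $J\cap C$ is unmixed of height one, hence principal. Let $\Delta$ be a homogeneous generator. It is an equation of the set of critical values of $(P_1,P_2)$.

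\begin{prop}\label{rk1}
If $a\neq0$, then either $H^1=0$, or $H^1$ is free on one vector field $\xi$, which satisfies
$$d_2P_2\,\xi(P_1)-d_1P_1\,\xi(P_2)=\Delta .$$
\end{prop}
\begin{proof}
Put $\varphi(\xi)=(\xi P_1,\xi P_2)$ and $\ell(\eta)=d_2P_2\eta_1-d_1P_1\eta_2$. Identify $V_1$ with $\A^2$ in such a way that $i_\xi\Theta$ corresponds to $\varphi(\xi)$. Then $Q_1=\coker\varphi$.

Outside $X$, the map $\ell$ identifies $\A^2/\A\varphi(E)$ with $\A$. There $Q_1$ is cyclic with Fitting ideal $J$, so $\ell$ identifies it with $\A/J$. Neither $Q_1$ nor $\A/J$ has $\m$-torsion, by Lemma \ref{Q}. Hence $\eta\in\im\varphi$ if and only if $\ell(\eta)\in J$. It follows that $\mathcal L=C^2\cap\im\varphi$ has a basis $\varphi(E),\eta$, with $\eta$ homogeneous and $\ell(\eta)=\Delta$.

By (\ref{M}), $\kappa_2$ maps $\mathcal L$ to $H_0\Theta$, with kernel $Z_3\simeq H^1$. We have $\kappa(i_E\Theta)+D(i_E\vol)=(-a\Theta,0)$, so $\varphi(E)$ is sent to $-a[1]\Theta$. The class $[1]$ is part of a basis of $H_0$. So if the kernel is nonzero, then $\kappa_2(\eta)\in C[1]\Theta$, and the kernel is generated by $\eta+c\,\varphi(E)$ for some $c\in C$.
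\end{proof}

\begin{definition}
When $d_1=d_2$, the pencil spanned by $P_1$ and $P_2$ is \emph{isotrivial} if $P_2$ belongs to the Jacobian ideal of $P_1-\lambda P_2$ in $K(\lambda)[x_1,\dots,x_4]$.
\end{definition}
This means that the pencil is generically tangent to the orbits of the group of graded automorphisms of $\A$.

\begin{theo}\label{four}
Let $n=4$, and let $(P_1,P_2)$ be minimal, with arbitrary weights and degrees. Then $H^1\neq0$ in exactly two cases:
\begin{enumerate}
\item[(i)] $d_1+d_2=|\varpi|$. Then $H^1=CE$.
\item[(ii)] $d_1=d_2=|\varpi|$ and the pencil is isotrivial. Then $H^1$ is free on one vector field of degree $\deg\Delta-2|\varpi|$.
\end{enumerate}
Put $z=t^{|\varpi|}p_C$ in case (i), $z=t^{\deg\Delta}p_C$ in case (ii), and $z=0$ otherwise. Then
$$P(H_0)=U_0,\quad P(H_1)=U_1,\quad P(H_2)=U_2+z,\quad P(H_3)=t^{-a}z,\quad P(H_4)=t^{|\varpi|}p_C .$$
\end{theo}
\begin{proof}
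Theorem \ref{free} determines $H^1$ when $a\leq0$. Suppose that $a>0$ and $H^1\neq0$. By Theorem \ref{vanish}, $d_1=d_2$, and this number divides $|\varpi|$. Since $|\varpi|<2d_1$, we get $d_1=d_2=|\varpi|=a$.

Take $\xi$ as in Lemma \ref{lead}. The coefficients of $g_1$ and $g_2$ in (\ref{G}) lie in $I$ and have degree $d_1$. They are therefore linear combinations of $P_1$ and $P_2$. Hence
$$\psi(y)(y_2P_1-y_1P_2)=y_2g_1-y_1g_2=c_1(y)P_1+c_2(y)P_2,\qquad c_1,c_2\in K[y].$$
Substituting $y=P$ in the middle term gives $P_2\xi(P_1)-P_1\xi(P_2)$, which is nonzero by Proposition \ref{rk1}. So $(c_1,c_2)$ is not proportional to $(y_2,-y_1)$. The Jacobian ideal of $y_2P_1-y_1P_2$ over $K(y)$ contains this polynomial itself, and also $c_1P_1+c_2P_2$. It therefore contains $P_2$, and the pencil is isotrivial.

Conversely, assume (ii). There is a vector field $\psi$ of degree $0$, defined over $K(\lambda)$, such that
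$$\psi(P_1)-\lambda\psi(P_2)=P_2 .$$
Its divergence is an element $\tau(\lambda)$ of $K(\lambda)$. Its derivative $\psi'$ with respect to $\lambda$ satisfies $\psi'(P_1)-\lambda\psi'(P_2)=\psi(P_2)$. Substituting $\lambda=P_1/P_2$ gives vector fields $\hat\psi$ and $\hat\psi'$ with denominators in $C$. Put $h=\hat\psi(P_2)/P_2$, a function of degree $0$. The two identities above and the chain rule give
$$\hat\psi(\lambda)=1,\qquad\operatorname{div}\hat\psi=\tau(\lambda)+\hat\psi'(\lambda)=\tau(\lambda)+h .$$
Let $\zeta=\hat\psi-(h/d_1)E$. Then $\zeta(P_2)=0$ and $\zeta(P_1)=P_2$, so $\zeta$ preserves $\Theta$. Since $|\varpi|=d_1$, its divergence is $\tau(\lambda)$. Thus the Lie derivative of $\pi$ along $\zeta$ is $-\tau(\lambda)\pi$, and $\zeta+a^{-1}\tau(\lambda)E$ is a Poisson field which sends $\lambda$ to $1$. Multiplying it by a suitable Casimir gives a polynomial Poisson field which is not Hamiltonian.

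Proposition \ref{rk1} gives the degree of the generator. In all cases $s\leq1$, so $Z_j=0$ for $j\leq2$, and $P(Z_3)=z$. The series follow from Theorem \ref{series}.
\end{proof}

\begin{rem}
For two quadrics with all weights equal to $1$, we are in case (i). The series of $H_0,\dots,H_4$ have denominator $(1-t^2)^2$ and numerators
$$1+4t+2t^2,\qquad 4t+4t^2+4t^3+t^4,\qquad 4t^3+2t^4,\qquad t^4,\qquad t^4 .$$
These are the series found in \cite{pel}.
\end{rem}

\begin{rem}
Case (ii) occurs. Take integers $m_i\geq2$ with $\sum1/m_i=1$, take distinct scalars $\lambda_i$, and put
$$P_1=\sum_{i=1}^4x_i^{m_i},\qquad P_2=\sum_{i=1}^4\lambda_ix_i^{m_i}.$$
The Jacobian ideal of $P_1-\lambda P_2$ contains every $x_i^{m_i-1}$, so the pencil is isotrivial. The ideal $J$ is generated by the $x_i^{m_i-1}x_j^{m_j-1}$ with $i\neq j$. Each element of $J\cap C$ vanishes on the four axes, so it is divisible by $\prod_i(\lambda_iP_1-P_2)$. This product is a polynomial in the $x_i^{m_i}$ containing no pure power, so it lies in $J$. It therefore equals $\Delta$.

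For $m_1=\dots=m_4=4$ we obtain a non-Hamiltonian Poisson field of degree $8$, and
$$P(H_3)=\frac{t^{12}}{(1-t^4)^2}.$$
For two general quartics, $H_3=0$ by Theorem \ref{generic}. So the weights and degrees do not determine the Poincar\'e series.
\end{rem}

\begin{rem}
Minimality is not needed in Theorems \ref{main} and \ref{series}, but it cannot be dropped from Theorem \ref{four}. For $P_1=x_1^3+x_2^3+x_3^3$ and $P_2=x_4$, with weights $(1,1,1,3)$, both $E$ and $\partial_4$ are Poisson fields, and $H^1$ has rank two.
\end{rem}

\end{document}
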